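\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\newcommand{\vep}{\varepsilon}
\newcommand{\lhu}{\leftharpoonup}
\newcommand{\rhu}{\rightharpoonup}
\newcommand{\lint}{{\textstyle\int_{H}^{\ell}}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A Short Proof of the Fourth-Power Formula]
{A Short Proof of the Fourth-Power Formula\\
for AS-Gorenstein Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Zhu recently extended Radford's $S^4$ formula to every left
AS-Gorenstein Hopf algebra $H$ of dimension $d$ whose coradical is
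coreflexive or whose trivial module is of type $\mathrm{FP}_d$.
We give a short proof of their theorem, with the same hypotheses and the
same group-like element. In place of their resolutions by Yetter--Drinfeld
modules, we apply one exact endofunctor of the category of $H$-modules to
the homological integral itself. This functor sends $H$ to a free module,
and the identities behind the formula are read off on its generators.
\end{abstract}

\maketitle

\section{Introduction}

The integrals of a finite-dimensional Hopf algebra $H$ and of its dual
single out a character $\alpha$ of $H$ and a group-like element $g\in H$.
Radford \cite{Rad76}, building on work of Larson \cite{Lar71}, showed that
they determine the fourth power of the antipode:
\begin{equation}\label{eq:Radford}
 S^4(h)=g\,(\alpha\rhu h\lhu\alpha^{-1})\,g^{-1}\qquad(h\in H).
\end{equation}
Versions of this formula are known for co-Frobenius Hopf algebras
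\cite{BBT07} and for finite tensor categories \cite{ENO04}, among other
settings.

For an Artin--Schelter (AS) Gorenstein Hopf algebra, the role of the
integral is taken by the homological integral of Lu, Wu and Zhang
\cite{LWZ07}, which again provides a character $\alpha$.
Brown and Zhang \cite{BZ08} obtained \eqref{eq:Radford} in the noetherian
AS-Gorenstein setting with an unspecified unit in place of $g$, and asked
which inner automorphism occurs \cite[Question~4.6]{BZ08}.
Wu and Zhu \cite{WZ26} have now shown that the homological integral also
provides a group-like element for which \eqref{eq:Radford} holds.

Their theorem involves two conditions. A coalgebra $C$ is
\emph{coreflexive} when every linear functional on $C^*$ that kills an
ideal of finite codimension is evaluation at an element of $C$.
A module is \emph{of type $\mathrm{FP}_d$} when it has a projective
resolution that is finitely generated in degrees $0,\dots,d$.

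\begin{thm}[{\cite[Theorems~1.2 and~3.9]{WZ26}; Theorem~\ref{thm:main} below}]
\label{thm:intro}
Let $H$ be a left AS-Gorenstein Hopf algebra of dimension $d$ whose
coradical is coreflexive or whose trivial left module is of type
$\mathrm{FP}_d$. Then its left homological integrals form, in a canonical
way, an $(\id_H,S^4)$-twisted right-left Yetter--Drinfeld module.
The character $\alpha$ giving the action and the group-like element $g$
giving the coaction satisfy \eqref{eq:Radford}.
\end{thm}

The purpose of this note is to give a simpler proof. The only earlier
proof known to us is that of \cite{WZ26}, and we keep its outline: let
$H^*$ act on the homological integrals, show that the action is rational,
and compare it with the action of $H$. Nearly all the work in
\cite{WZ26} goes into the construction and the properties of this action.
It requires an adjunction for Yetter--Drinfeld modules, two kinds of
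resolutions by such modules, and computations with cochains
\cite[3.1--3.3]{WZ26}. A comparison theorem from relative homological
algebra then shows that the action is canonical and carries rationality
from one kind of resolution to the other \cite[3.4--3.6]{WZ26}.

None of these steps is needed here. We use an explicit exact functor $Z$
on ordinary $H$-modules such that $Z(\Bbbk)$ contains the trivial module
and $Z(H)$ is the free module on the vector space $H$. A functional
$f\in H^*$ therefore extends to a module map $\theta_f\colon Z(H)\to H$,
and we let $f$ send a class $t\in\Ext^d_H(\Bbbk,H)$ to the composite
\[
 \Bbbk\longrightarrow Z(\Bbbk)\xrightarrow{\ Z(t)\ }Z(H)[d]
 \xrightarrow{\ \theta_f\ }H[d].
\]
No choices are involved. The module axioms and the compatibility with the
$H$-action come from evaluating the maps $\theta_f$ on free generators.
In the $\mathrm{FP}_d$ case the action is rational because a map from a
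finitely generated module to a free module involves only finitely many
basis elements.

The functor $Z$ is a variant of a known one. Caenepeel, Militaru and Zhu
\cite[Corollary~2.8]{CMZ97} constructed the cofree Yetter--Drinfeld module
on an $H$-module, and $Z$ is obtained by rewriting their action through
the antipode. The categorical form of their construction is the central
Hopf comonad; see \cite{DS07,BV12} for the dual monad. Shimizu used this
comonad and the underlying adjunction to study integrals and the $S^4$
formula in finite tensor categories \cite{Shi17,Shi19}.
Cofree Yetter--Drinfeld modules also appear in Bichon's work on Hochschild
cohomology \cite{Bic16}, and as the terms of the coresolutions by which
\cite[Section~3.2]{WZ26} treats AS-co-Gorenstein Hopf algebras, a case we
do not consider. Our contribution is to apply $Z$ directly to the class
$t$ and to deduce the theorem from the freeness of $Z(H)$.

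\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the definitions and a standard property
of $\Ext$. The whole proof is in Section~\ref{sec:S4}.
Section~\ref{sec:comparison}, on which the proof does not depend,
identifies our group-like element with the earlier ones.

\medskip
\noindent\textbf{Conventions and notation.}
We work over an arbitrary field $\Bbbk$, and $H$ is a Hopf algebra with
counit $\vep$ and antipode $S$. We do not assume that $S$ is bijective.
Modules are left modules unless stated otherwise, and $\Bbbk$ is a module
via $\vep$. Sums are omitted in Sweedler's notation $h_1\otimes h_2$ for
the coproduct and $v_{-1}\otimes v_0$ for a left coaction.
The algebra $H^*$ has product $(ff')(x)=f(x_1)f'(x_2)$ and unit $\vep$.
For $a,b,h,x\in H$ and $f,f'\in H^*$ we put
\[
 (a\rhu f\lhu b)(x)=f(bxa),\qquad f\rhu h\lhu f'=f'(h_1)\,h_2\,f(h_3).
\]
A character $\alpha$ has inverse $\alpha^{-1}=\alpha\circ S$ in $H^*$.

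\section{Preliminaries}\label{sec:prelim}

\subsection{AS-Gorenstein Hopf algebras and homological integrals}

For $h\in H$, right multiplication $r_h\colon H\to H$ is a map of left
modules. The maps it induces make each $\Ext^i_H(\Bbbk,H)$ a right
$H$-module, with action denoted by $t\lhd h$.

\begin{defn}
One calls $H$ \emph{left AS-Gorenstein of dimension $d$} if the module
${}_HH$ has injective dimension $d<\infty$, and $\Ext^i_H(\Bbbk,H)$ is
one-dimensional for $i=d$ and zero otherwise. In that case
$\lint:=\Ext^d_H(\Bbbk,H)$ is the \emph{space of left homological
integrals} \cite{LWZ07}.
\end{defn}

Since $\lint$ is a line, $H$ acts on it through a character $\alpha$, that
is, $t\lhd h=\alpha(h)t$.

\subsection{Twisted Yetter--Drinfeld modules}

The following notion, from \cite{PS07} and \cite[Section~2.3]{WZ26}, is
needed only to state the theorem.

\begin{defn}
A right $H$-module $V$ with a left $H$-coaction is an
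\emph{$(\id_H,S^4)$-twisted right-left Yetter--Drinfeld module} if, for
$v\in V$ and $h\in H$,
\begin{equation}\label{eq:YD}
 v_{-1}h_1\otimes v_0\lhd h_2
 =S^4(h_2)(v\lhd h_1)_{-1}\otimes(v\lhd h_1)_0 .
\end{equation}
\end{defn}

\subsection{Exact functors and Ext groups}

We regard $t\in\Ext^d_H(M,N)$ as a morphism $M\to N[d]$ in the derived
category \cite[Chapter~10]{Wei94} and omit shifts in composites. For
example, $t\lhd h=r_h\circ t$. An exact $\Bbbk$-linear endofunctor $F$ of
the category of $H$-modules, applied termwise to complexes, preserves
quasi-isomorphisms and commutes with the shift. It is therefore also a
$\Bbbk$-linear endofunctor of the derived category, and
$F(t)\in\Ext^d_H(F(M),F(N))$. A natural transformation
$\nu\colon F\to F'$ between two such functors commutes with chain maps,
hence with inverses of quasi-isomorphisms. Thus
\begin{equation}\label{eq:natural}
 \nu_N\circ F(t)=F'(t)\circ\nu_M .
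\end{equation}

\section{\texorpdfstring{$S^4$}{S4}-formula for AS-Gorenstein Hopf algebras}
\label{sec:S4}

We first define the functor $Z$ and show that $Z(H)$ is free
(Lemmas~\ref{lem:maps} and~\ref{lem:free}). This gives an action of $H^*$
on $\Ext^d_H(\Bbbk,H)$ for every Hopf algebra $H$
(Proposition~\ref{prop:action}). The hypotheses of the theorem first enter
in Lemma~\ref{lem:grouplike}, which produces the group-like element.

For an $H$-module $M$, let $Z(M)$ be the vector space $H\otimes M$ with
\[
 h\rhd(x\otimes m)=S^2(h_3)\,x\,S(h_1)\otimes h_2m .
\]
This is a left action, because $S^2$ preserves products and $S$ reverses
them. With $Z(\varphi)=\id_H\otimes\varphi$ on morphisms, $Z$ is an exact
$\Bbbk$-linear functor.

\begin{lem}\label{lem:maps}
The following maps are $H$-linear, and the last two are natural in $M$:
\begin{alignat*}{2}
 \iota&\colon\Bbbk\to Z(\Bbbk),&\qquad 1&\mapsto1\otimes1,\\
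 e_M&\colon Z(M)\to M,&\qquad x\otimes m&\mapsto\vep(x)m,\\
 \delta_M&\colon Z(M)\to Z^2(M),&\qquad
   x\otimes m&\mapsto x_2\otimes(x_1\otimes m).
\end{alignat*}
They satisfy $e_\Bbbk\circ\iota=\id_\Bbbk$ and
$\delta_\Bbbk\circ\iota=Z(\iota)\circ\iota$.
\end{lem}

\begin{proof}
The map $\iota$ is $H$-linear since
$S^2(h_2)S(h_1)=S(h_1S(h_2))=\vep(h)1$, and $e_M$ is $H$-linear since
$\vep\circ S=\vep$. As $S$ reverses the coproduct, both
$\delta_M(h\rhd(x\otimes m))$ and $h\rhd\delta_M(x\otimes m)$ equal
\[
 S^2(h_5)x_2S(h_1)\otimes S^2(h_4)x_1S(h_2)\otimes h_3m .
\]
Naturality is clear. The last two equalities say that $\vep(1)=1$ and
$\Delta(1)=1\otimes1$.
\end{proof}

\begin{lem}\label{lem:free}
The module $Z(H)$ is free on any basis of the subspace $H\otimes1$.
For $f\in H^*$, the unique $H$-linear map $\theta_f\colon Z(H)\to H$ with
$\theta_f(x\otimes1)=f(x)1$ is
\begin{equation}\label{eq:theta}
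 \theta_f(x\otimes h)=f\bigl(S^3(h_3)\,x\,h_1\bigr)\,h_2 .
\end{equation}
\end{lem}

\begin{proof}
Freeness means that the linear map
$\psi(x\otimes h)=h\rhd(x\otimes1)$ is bijective. Its inverse is
$\psi'(x\otimes h)=S^3(h_3)xh_1\otimes h_2$, since the antipode axioms give
\begin{align*}
 \psi'\psi(x\otimes h)
  &=S^2\bigl(S(h_4)h_5\bigr)\,x\,S(h_1)h_2\otimes h_3=x\otimes h,\\
 \psi\psi'(x\otimes h)
  &=S^2\bigl(h_4S(h_5)\bigr)\,x\,h_1S(h_2)\otimes h_3=x\otimes h.
\end{align*}
By definition $\theta_f\circ\psi=f\otimes\id_H$. Hence
$\theta_f=(f\otimes\id_H)\circ\psi'$, which is \eqref{eq:theta}.
\end{proof}

\begin{prop}\label{prop:action}
For every Hopf algebra $H$ and every $d\geqslant0$, the rule
\[
 t\lhd f:=\theta_f\circ Z(t)\circ\iota
\]
makes $\Ext^d_H(\Bbbk,H)$ a right $H^*$-module. For $h\in H$ and
$f\in H^*$,
\begin{equation}\label{eq:commute}
 (t\lhd h)\lhd f=\Bigl(t\lhd\bigl(h_1\rhu f\lhu S^3(h_3)\bigr)\Bigr)\lhd h_2 .
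\end{equation}
\end{prop}

\begin{proof}
The rule is bilinear in $t$ and $f$. There are three equalities of
$H$-linear maps $Z(H)\to H$:
\begin{gather*}
 \theta_\vep=e_H,\qquad
 \theta_{f'}\circ Z(\theta_f)\circ\delta_H=\theta_{ff'},\\
 \theta_f\circ Z(r_h)=r_{h_2}\circ\theta_{h_1\rhu f\lhu S^3(h_3)} .
\end{gather*}
Indeed, on a generator $x\otimes1$ both sides take the value $\vep(x)1$ in
the first, $f(x_1)f'(x_2)1$ in the second, and $f(S^3(h_3)xh_1)h_2$ in the
third. Composing the third with $Z(t)\circ\iota$ gives
\eqref{eq:commute}. The first two, with Lemma~\ref{lem:maps} and
\eqref{eq:natural}, give
$t\lhd\vep=e_H\circ Z(t)\circ\iota=t\circ e_\Bbbk\circ\iota=t$ and
\begin{align*}
 (t\lhd f)\lhd f'
 &=\theta_{f'}\circ Z(\theta_f)\circ Z^2(t)\circ Z(\iota)\circ\iota\\
 &=\theta_{f'}\circ Z(\theta_f)\circ Z^2(t)\circ\delta_\Bbbk\circ\iota\\
 &=\theta_{f'}\circ Z(\theta_f)\circ\delta_H\circ Z(t)\circ\iota
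  =t\lhd(ff').\qedhere
\end{align*}
\end{proof}

The coreflexive case of the next lemma is an instance of a result of
Heyneman and Radford \cite[Proposition~3.5.3]{HR74}; we include the
argument.

\begin{lem}\label{lem:grouplike}
Assume that $\Ext^d_H(\Bbbk,H)=\Bbbk t$ with $t\neq0$, and that $\Bbbk$ is
of type $\mathrm{FP}_d$ or the coradical $H_0$ is coreflexive. Then there
is a unique $g\in H$ with $t\lhd f=f(g)t$ for all $f\in H^*$, and $g$ is
group-like.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:action}, $t\lhd f=\gamma(f)t$ for an algebra map
$\gamma\colon H^*\to\Bbbk$. It suffices to show that $\gamma$ is
evaluation at some $g\in H$. Such a $g$ is unique, and it is group-like
because $\vep(g)=1$ and $f(g_1)f'(g_2)=f(g)f'(g)$ for all $f,f'\in H^*$.

Suppose that $\Bbbk$ has a projective resolution $P_\bullet$ with $P_d$
finitely generated. Represent $Z(t)\circ\iota\in\Ext^d_H(\Bbbk,Z(H))$ by a
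cocycle $c\colon P_d\to Z(H)$. By Lemma~\ref{lem:free}, the image of $c$
lies in the submodule generated by $V\otimes1$ for some finite-dimensional
subspace $V\subseteq H$. If $f(V)=0$, then $\theta_f\circ c=0$, so
$\gamma(f)=0$. Thus $\gamma$ factors through $V^*$ and is evaluation at an
element of $V$.

Suppose instead that $H_0$ is coreflexive. The coradical filtration
$H_0\subseteq H_1\subseteq\cdots$ has union $H$ and satisfies
$\Delta(H_n)\subseteq\sum_iH_i\otimes H_{n-i}$
\cite[Theorem~5.2.2]{Mon93}. If $f(H_0)=0$, it follows that $f^m(H_n)=0$
for $m>n$. Then $\vep-f$ has inverse $\sum_{m\geqslant0}f^m$, so
$\gamma(f)\neq1$. The same holds for all scalar multiples of $f$, which
forces $\gamma(f)=0$. Thus $\gamma$ factors through an algebra map
$H_0^*\to\Bbbk$, and by coreflexivity this is evaluation at an element of
$H_0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $H$ be a left AS-Gorenstein Hopf algebra of dimension $d$ whose
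coradical is coreflexive or whose trivial left module is of type
$\mathrm{FP}_d$. Let $\alpha$ be the character of the right $H$-module
$\lint$, and let $g$ be the group-like element of
Lemma~\ref{lem:grouplike}.
\begin{enumerate}
\item The coaction $t\mapsto g\otimes t$, which induces the $H^*$-action
of Proposition~\ref{prop:action}, makes $\lint$ an $(\id_H,S^4)$-twisted
right-left Yetter--Drinfeld module.
\item Every $h\in H$ satisfies
$S^4(h)=g\,(\alpha\rhu h\lhu\alpha^{-1})\,g^{-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $0\neq t\in\lint$, identity \eqref{eq:commute} reads
$\alpha(h)f(g)=\alpha(h_2)f(S^3(h_3)gh_1)$. As $f$ is arbitrary,
$\alpha(h)g=\alpha(h_2)S^3(h_3)gh_1$ for all $h\in H$. Consequently
\begin{equation}\label{eq:line}
 \alpha(h_1)S^4(h_2)\,g=\alpha(h_2)\,S^4(h_4)S^3(h_3)\,g\,h_1
 =g\,h_1\,\alpha(h_2),
\end{equation}
where the last step uses $S^4(h_4)S^3(h_3)=S^3(h_3S(h_4))$.
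Tensoring \eqref{eq:line} with $t$ gives \eqref{eq:YD}.

(2) By \eqref{eq:line},
\[
 S^4(h)\,g=\alpha^{-1}(h_1)\alpha(h_2)S^4(h_3)\,g
 =g\,\alpha^{-1}(h_1)\,h_2\,\alpha(h_3).
\]
Multiply on the right by $g^{-1}=S(g)$.
\end{proof}

As in \cite{WZ26}, the AS-Gorenstein condition has been used only through
$\dim\Ext^d_H(\Bbbk,H)=1$.

\section{Comparison of the group-like elements}\label{sec:comparison}

Wu and Zhu compute $\Ext^d_H(\Bbbk,H)$ from a resolution
$F_\bullet\to\Bbbk$ in the category of left-left Yetter--Drinfeld modules
whose terms are free over $H$. Each $F_i$ thus has a left coaction with
\begin{equation}\label{eq:llYD}
 (hp)_{-1}\otimes(hp)_0=h_1p_{-1}S(h_3)\otimes h_2p_0 ,
\end{equation}
and $\Bbbk$ has the trivial coaction. In \cite[(3.1)]{WZ26}, a functional
$f\in H^*$ sends a cocycle $c\colon F_d\to H$ to
\begin{equation}\label{eq:WZ}
 p\longmapsto
 f\Bigl(S^3\bigl(c(p_0)_3\bigr)\,S(p_{-1})\,c(p_0)_1\Bigr)\,c(p_0)_2 .
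\end{equation}

\begin{prop}
The action of Proposition~\ref{prop:action} coincides with the action
induced by \eqref{eq:WZ}. Hence Theorem~\ref{thm:main} and
\cite[Theorem~3.9]{WZ26} give the same twisted Yetter--Drinfeld module and
the same pair $(g,\alpha)$.
\end{prop}

\begin{proof}
Define $s_i\colon F_i\to Z(F_i)$ by $s_i(p)=S(p_{-1})\otimes p_0$.
Applying $S\otimes\id$ to \eqref{eq:llYD} shows that $s_i$ is $H$-linear.
The differentials and the augmentation are colinear, so $s_\bullet$ is a
chain map lifting $\iota$. If $c$ represents $t$, then
$\theta_f\circ Z(c)\circ s_d$ therefore represents $t\lhd f$.
By \eqref{eq:theta}, this cocycle is \eqref{eq:WZ}.
\end{proof}

\begin{rem}
If $H$ is finite-dimensional, then $d=0$ and $t$ is an ordinary nonzero
left integral. Here $t\lhd f=\theta_f(1\otimes t)$, so
$g\otimes t=S^3(t_3)t_1\otimes t_2$. By \cite[Remark~3.10]{WZ26}, this
equation identifies $g$ with the distinguished group-like element in
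Radford's original formula.
\end{rem}

\end{document}
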